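\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{Def}{Definition}

\newcommand{\sd}{\Sigma\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\pagestyle{plain}

\title{A Short Proof of Exponential Accuracy for Bernoulli Encoding of
Sigma-Delta Bit-Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwen and Saab proved that a random sign matrix compresses the Sigma-Delta
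quantization of a finite frame expansion so well that the least squares
reconstruction error is exponentially small in the number of stored bits. We
give a short, self-contained proof of their theorem, with better constants. The
covering argument and the Johnson-Lindenstrauss lemma are replaced by one
Gaussian integral, one expected determinant, and the Cauchy-Schwarz inequality.
Only the second and fourth moments of a sum of random signs are used.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:Intro}

An analog-to-digital converter can make up for a very coarse alphabet by taking
many samples. Sigma-Delta ($\sd$) schemes do this by feeding each rounding error
back into the rounding of later samples (see, e.g., \cite{DD}). The resulting
bit-stream is long and highly redundant, so one would like to compress it before
it is stored or sent. This paper concerns the theorem of Iwen and Saab \cite{IS}
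that, for finite frame expansions, a random linear map performs this compression
almost optimally. Our goal is to prove that theorem as simply as possible.

\subsection{Overview and prior work}
Let $\bx$ belong to the Euclidean unit ball $\mathcal{B}^d\subset\R^d$, and let
$\bq$ be the $r^{\rm th}$-order $\sd$ quantization of the samples $F\bx$, where
$F\in\R^{N\times d}$. For suitable $F$, one can recover $\bx$ from $\bq$ with an
error that is polynomially small in $N$ \cite{BPY,BLPY}, or root-exponentially
small if $r$ grows with $N$ \cite{KSW}. In contrast, the best $b$-bit code for
$\mathcal{B}^d$ has error of order $2^{-b/d}$. Iwen and Saab obtained exponential
decay in $b/d$ by storing only $BD^{-r}\bq$, where $D$ is the difference matrix
and $B$ is a random sign matrix with $O(d)$ rows. This is their main theorem
\cite[Theorem 4]{IS}, and it covers stable schemes of every order and a large
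class of frames.\footnote{Numbering follows the arXiv version of \cite{IS}. That
paper also has a separate result on subsampling, for one particular frame and
$r=1$, which we do not treat.} The encoder was later carried over to compressed
sensing \cite{SWY}, and decimation was studied as a deterministic alternative for
structured frames \cite{Lin}.

The difficulty in the theorem is to show that $B$ does not shrink any vector in
the range of $D^{-r}F$ by much. In \cite{IS} this is obtained from the results of
Achlioptas \cite{Ach} and of Baraniuk, Davenport, DeVore, and Wakin \cite{BDDW}.
Written out, that argument, like its textbook version \cite{Ver}, has four parts:
a lower tail bound for $\|B\bz\|_2$ with $\bz$ fixed, an upper tail bound, the
construction of a small net of the sphere, and the passage from the net to the
whole sphere. The upper tail, which rests on moments of every order, is needed
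only for this last passage.

One-sided bounds can also be proved without nets. The known methods include
barrier potentials \cite{SV,Yas}, empirical processes \cite{KM}, and Gaussian
comparison based on Stahl's theorem \cite{Tro1,Tro2}. The closest to ours is
Oliveira's PAC-Bayesian proof \cite{Oli}, which builds on \cite{AC} and is
developed further in \cite{Mou}. It assumes only four moments and averages over a
Gaussian measure in place of a union bound. That averaging produces a random
trace, which Oliveira controls by truncating the summands and applying a second
concentration inequality.

\subsection{Contributions}
We keep the first and easiest of the four parts above, and we replace the other
three by two short computations.
\begin{itemize}
\item[\bf 1.] The smallest eigenvalue of a positive definite $d\times d$ matrix
$H$ satisfies
$$e^{-\lambda_{\min}(H)}\leq \det H\cdot\pi^{-d}
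\int_{\bv\in\C^d,\ \|\bv\|_2\geq 1}e^{-\bv^*H\bv}\,d\bv .$$
The right side is the probability that a complex Gaussian vector with covariance
$H^{-1}$ leaves the unit ball. The left side is the probability that its most
variable coordinate leaves the unit disc.
\item[\bf 2.] For the random $H$ that we need, $\E\det H\leq\det\E H$. This
follows from multilinearity of the determinant and involves second moments only.
\end{itemize}
The mean of the integral is estimated one vector at a time, and the
Cauchy-Schwarz inequality then finishes the proof. There is no net, upper tail
bound, truncation, or entropy inequality, and no result on random matrices is
quoted. The outcome, Theorem~\ref{thm:main}, contains \cite[Theorem 4]{IS} with a
weaker hypothesis on the number of rows and a smaller error bound.

Several ingredients are borrowed. The reduction to a smallest singular value is
that of \cite{IS}, and the estimate for a fixed vector is that of \cite{Ach}.
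Gaussian averaging is used in \cite{AC,Oli}, and also in the method of mixtures
\cite{DKL,APS}, where it likewise gives rise to a determinant. Expected
determinants of sums of independent rank-one matrices are classical \cite{vdV}
and are central to \cite{MSS}. What we have not seen elsewhere is the combination
of {\bf 1} and {\bf 2} to bound a smallest eigenvalue.

\subsection{Organization}
Section~\ref{sec:Prelim} fixes the setting and records two elementary
calculations. Section~\ref{sec:Main} proves the lower bound for Bernoulli matrices
and then the encoding theorem.

\section{Preliminaries}
\label{sec:Prelim}

We write $[n]=\{1,\dots,n\}$, and $\be_1,\dots,\be_d$ for the standard basis of
$\R^d$. The conjugate transpose of $\bv\in\C^d$ is $\bv^*$, and $d\bv$ is Lebesgue
measure on $\C^d\cong\R^{2d}$. If a real matrix $M$ has $d$ linearly independent
columns, then $\sigma_d(M)$ is its smallest singular value, and
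$M^\dagger=(M^TM)^{-1}M^T$ is a left inverse of $M$ with operator norm
$1/\sigma_d(M)$. As in \cite{IS}, a code with codebook $\mathcal{C}$ is said to use
$\log_2|\mathcal{C}|$ bits.

\subsection{Sigma-Delta Quantization}
Fix $\mu>0$ and $A,r\in\mathbb{N}$. Let $Q$ round a real number to a nearest
element of the midrise alphabet
$$\mathcal{A}_A^{2\mu}=\{\pm(2n-1)\mu : n\in[A]\}.$$
The $r^{\rm th}$-order scheme with rule $\rho:\R^{r+1}\to\R$ takes an input
$\by\in\R^N$, sets $u_i=0$ for $i\leq0$, and computes
$$q_i=Q\big(\rho(y_i,u_{i-1},\dots,u_{i-r})\big),\qquad
u_i=y_i-q_i-\sum_{j=1}^r(-1)^j\binom{r}{j}u_{i-j}$$
for $i\in[N]$. It is \emph{stable}, with constant $C_{\rho,Q}(r)$, if
$\|\bu\|_\infty\leq C_{\rho,Q}(r)$ for all $N$ and all $\by$ with
$\|\by\|_\infty\leq1$.

Let $D\in\R^{N\times N}$ have ones on its diagonal, minus ones just below the
diagonal, and zeros elsewhere. Then $D^{-1}$ is the lower triangular matrix of
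ones. The recursion for $\bu$ says that $D^r\bu=\by-\bq$, so for $\by=F\bx$ we have
\begin{equation}
D^{-r}F\bx-D^{-r}\bq=\bu.
\label{eq:state}
\end{equation}
The admissible frames are those of \cite[Definition 3]{IS}.

\begin{Def}
Let $C>0$. A matrix $F\in\R^{N\times d}$ of rank $d$ is an $(r,C,\alpha)$-frame if
$\|F\bx\|_\infty\leq1$ on $\mathcal{B}^d$ and $\sigma_d(D^{-r}F)\geq CN^\alpha$.
\end{Def}

\subsection{Bernoulli Matrices and Gaussian Integrals}
A \emph{Bernoulli matrix} has independent entries, each uniform on $\{-1,1\}$. Let
$\bb^T$ be a row of such a matrix, and let $\bz\in\C^N$ be a unit vector. Since
$\E\,\bb\bb^T=I$, we have $\E|\bb^T\bz|^2=1$. Moreover, $\E\,b_ib_jb_kb_l=0$ unless
the indices are equal in pairs, and there are three pairings, so
$\E|\bb^T\bz|^4\leq3\sum_{i,j}|z_i|^2|z_j|^2=3$. As $e^{-s}\leq1-s+s^2/2$ for
$s\geq0$, it follows that
\begin{equation}
\E\, e^{-t|\bb^T\bz|^2}\leq 1-t+\tfrac32t^2\leq e^{-t+3t^2/2}
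\qquad\text{for all } t\geq0.
\label{eq:onerow}
\end{equation}
We also use the following integral, which is immediate in polar coordinates:
\begin{equation}
\frac1\pi\int_{z\in\C,\ |z|\geq s}e^{-\lambda|z|^2}\,dz=\frac{e^{-\lambda s^2}}{\lambda}
\qquad\text{for } \lambda>0,\ s\geq0.
\label{eq:polar}
\end{equation}
This exact formula is our only reason for working with complex vectors.

\section{Exponential Accuracy via a Gaussian Integral}
\label{sec:Main}

The following lemma contains all of the probability in the theorem.

\begin{lem}
\label{lem:lower}
Let $\epsilon\in(0,1)$, let $V\subset\R^N$ be a subspace of dimension $d$, and let
$B$ be an $m\times N$ Bernoulli matrix. With probability at least
$1-(9/\epsilon)^{d/2}e^{-m\epsilon^2/16}$,
$$\|B\bz\|_2^2\geq(1-\epsilon)\,m\,\|\bz\|_2^2\qquad\text{for all }\bz\in V.$$
\end{lem}

\noindent\textit{Proof:} Let the columns of $W\in\R^{N\times d}$ be an orthonormal
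basis of $V$. The rows $\ba_1^T,\dots,\ba_m^T$ of $BW$ are independent, and
$\E\,\ba_i\ba_i^T=I$. Put $t=\epsilon/3$, $\kappa=m\epsilon^2/24$, and
$$H=\kappa I+t\sum_{i=1}^m\ba_i\ba_i^T,\qquad
Z=\pi^{-d}\int_{\bv\in\C^d,\ \|\bv\|_2\geq1}e^{-\bv^*H\bv}\,d\bv.$$
Let $\lambda_1\geq\dots\geq\lambda_d>0$ be the eigenvalues of $H$. In an orthonormal
eigenbasis the integrand is $\prod_je^{-\lambda_j|v_j|^2}$, and the domain contains
$\{|v_d|\geq1\}$. Hence \eqref{eq:polar} gives
\begin{equation}
Z\geq\frac{e^{-\lambda_d}}{\lambda_1\cdots\lambda_d}=\frac{e^{-\lambda_d}}{\det H}.
\label{eq:key}
\end{equation}

We next bound the mean of $Z$. If $\|\bv\|_2\geq1$ and
$\bz=W\bv/\|\bv\|_2$, then $\bz$ is a unit vector and
$\bv^*H\bv\geq\kappa\|\bv\|_2^2+t\|B\bz\|_2^2$. Applying \eqref{eq:onerow} to each
of the $m$ independent rows of $B$, we get
\begin{equation}
\E Z\leq e^{-mt+3mt^2/2}\,\pi^{-d}\int_{\C^d}e^{-\kappa\|\bv\|_2^2}\,d\bv
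=\kappa^{-d}\,e^{-mt+3mt^2/2}.
\label{eq:EZ}
\end{equation}

To bound the mean of $\det H$, write $H=H_0+\dots+H_m$ with $H_0=\kappa I$ and
$H_i=t\ba_i\ba_i^T$. Then $\E H_i=w_iI$, where $w_0=\kappa$ and $w_i=t$ for $i\geq1$.
By linearity in each column,
$$\det H=\sum_{i_1,\dots,i_d=0}^m\det\big(H_{i_1}\be_1,\dots,H_{i_d}\be_d\big).$$
A term in which some index $i\geq1$ is repeated has two columns proportional to
$\ba_i$, so it vanishes. Every other term has independent columns, so its mean is
$\det(w_{i_1}\be_1,\dots,w_{i_d}\be_d)=w_{i_1}\cdots w_{i_d}$. Thus
\begin{equation}
\E\det H\leq(w_0+\dots+w_m)^d=(\kappa+mt)^d.
\label{eq:Edet}
\end{equation}

Finally, let $P$ be the probability that the conclusion of the lemma fails. When it
fails we have $\lambda_d\leq\kappa+(1-\epsilon)mt$. So \eqref{eq:key} and the
Cauchy-Schwarz inequality give
$$P^2\,e^{-\kappa-(1-\epsilon)mt}\leq\big(\E\, e^{-\lambda_d/2}\big)^2
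\leq\big(\E\sqrt{Z\det H}\,\big)^2\leq\E Z\cdot\E\det H.$$
Inserting \eqref{eq:EZ}, \eqref{eq:Edet}, and the values of $t$ and $\kappa$, we obtain
$$P^2\leq\Big(1+\frac{mt}{\kappa}\Big)^de^{\kappa-\epsilon mt+3mt^2/2}
=\Big(1+\frac8\epsilon\Big)^de^{-m\epsilon^2/8}
\leq\Big(\frac9\epsilon\Big)^de^{-m\epsilon^2/8}.\qquad\Box$$

\medskip
The encoding theorem now follows from linear algebra and counting.

\begin{thm}
\label{thm:main}
Let $\epsilon,p\in(0,1)$, let $F\in\R^{N\times d}$ be an $(r,C,\alpha)$-frame, and let
$B$ be an $m\times N$ Bernoulli matrix. For $\bx\in\mathcal{B}^d$, let $\bq$ be the
output on $F\bx$ of a stable $r^{\rm th}$-order $\sd$ scheme with alphabet
$\mathcal{A}_A^{2\mu}$ and stability constant $C_{\rho,Q}(r)$.
\begin{enumerate}\itemsep 8pt
\item[(i)] Suppose that
\begin{equation}
m\geq\frac{8d\ln(9/\epsilon)+16\ln(1/p)}{\epsilon^2}.
\label{eq:m}
\end{equation}
Then, with probability at least $1-p$, every $\bx\in\mathcal{B}^d$ satisfies
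$$\big\|\bx-(BD^{-r}F)^\dagger BD^{-r}\bq\big\|_2\leq
\frac{C_{\rho,Q}(r)\,N^{1-\alpha}}{C\sqrt{1-\epsilon}}.$$
\item[(ii)] For every realization of $B$, the vector $BD^{-r}\bq$ can be encoded with
at most $m[(r+1)\log_2N+\log_2A+1]$ bits.
\end{enumerate}
\end{thm}

\noindent\textit{Proof:} (i) Apply Lemma~\ref{lem:lower} to the range of $D^{-r}F$. By
\eqref{eq:m}, with probability at least $1-p$ the matrix $M=BD^{-r}F$ has rank $d$ and
$$\sigma_d(M)\geq\sqrt{(1-\epsilon)m}\;CN^\alpha.$$
This event does not depend on $\bx$. On it, \eqref{eq:state} gives
$\bx-M^\dagger BD^{-r}\bq=M^\dagger B\bu$. Since $\|F\bx\|_\infty\leq1$, stability shows
that each of the $m$ entries of $B\bu$ is at most $N C_{\rho,Q}(r)$ in absolute value.
Therefore
$$\|M^\dagger B\bu\|_2\leq\frac{\|B\bu\|_2}{\sigma_d(M)}
\leq\frac{\sqrt m\,N\,C_{\rho,Q}(r)}{\sqrt{(1-\epsilon)m}\;CN^\alpha},$$
which is the claimed bound.

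(ii) Write $q_j=2\mu k_j-(2A-1)\mu$ with $k_j\in\{0,\dots,2A-1\}$. It is enough to encode
$BD^{-r}\bk$. Both $B$ and $D^{-1}$ are integer matrices whose rows have $\ell_1$ norm at
most $N$. Hence each row $\bc^T$ of $BD^{-r}$ is an integer vector with
$\|\bc\|_1\leq N^{r+1}$. As $\bk$ varies, the integer $\bc^T\bk$ stays in an interval of
length $(2A-1)\|\bc\|_1$, so it takes at most $(2A-1)N^{r+1}+1\leq2AN^{r+1}$ values. A
codebook of size $(2AN^{r+1})^m$ therefore suffices.~~$\Box$

\begin{rem}
Theorem~\ref{thm:main} implies \cite[Theorem 4]{IS} for all values of its parameters.
That theorem assumes $\alpha>1$ and
$$m\geq\frac{4d\ln(12/\epsilon)+2\ln(1/p)}{\epsilon^2/8-\epsilon^3/24}
=\frac{32d\ln(12/\epsilon)+16\ln(1/p)}{\epsilon^2(1-\epsilon/3)},$$
which implies \eqref{eq:m}. Its error bound is ours with $\sqrt{1-\epsilon}$ replaced by
the smaller number $1-\epsilon$. The encoder, the decoder, and the bit count are the same.
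\end{rem}

\begin{rem}
Let $\alpha>1$, and let $\mathcal{R}=m\log_2(2AN^{r+1})$ be the rate in (ii). Eliminating
$N$ from (i) shows that the distortion is at most
$$\frac{C_{\rho,Q}(r)\,(2A)^{(\alpha-1)/(r+1)}}{C\sqrt{1-\epsilon}}\;
2^{-\frac{\alpha-1}{r+1}\cdot\frac{\mathcal{R}}{m}}.$$
For fixed $\epsilon$ and $p$, condition \eqref{eq:m} allows $m=O(d)$. Along a family of
frames with fixed $r$, $C$, and $\alpha$, the distortion thus decays exponentially in
$\mathcal{R}/d$. See \cite[Section 4.1]{IS} for examples of such families.
\end{rem}

\begin{rem}
Within a row of $B$, the proof never involves more than four entries at a time. So
Lemma~\ref{lem:lower} and Theorem~\ref{thm:main} hold, with the same constants, when the
rows are independent and each consists of four-wise independent uniform signs. Such a row
can be generated from $O(\log N)$ random bits \cite{ABI}. Oliveira's bound \cite{Oli} also
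applies to these matrices. It has no factor $\ln(1/\epsilon)$, which is present both here
and in \cite{IS}, but its proof is longer.
\end{rem}

\end{document}
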